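# Linear local contractibility and limits of Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Gromov–Hausdorff convergent sequence of closed smooth $n$-manifolds, $n\ge 3$, with a common contractibility function can be given Riemannian metrics which have the linear contractibility function $C_nr$ and converge to a homeomorphic limit. It follows that uniformly linearly locally contractible Riemannian manifolds can converge to an infinite dimensional space, and that two nonhomeomorphic manifolds can converge in this way to the same space. Thus the volume bound in a theorem of Greene and Petersen cannot be removed. We also prove that the $\epsilon$-dimension of such an infinite dimensional limit grows at least as a power of $1/\epsilon$.

## §1 Introduction

A function $\rho:[0,R)\to[0,\infty)$ with $\rho(r)\ge r$ and $\rho(r)\to0$ as $r\to 0$ is a *contractibility function* of a metric space if every ball of radius $r<R$ contracts to a point in the concentric ball of radius $\rho(r)$. Under this condition Gromov–Hausdorff convergence retains much of the topology. Suppose that closed $n$-manifolds $M_i$ with a common contractibility function converge to a compactum $X$. Then the $M_i$ are eventually homotopy equivalent [P], and for $n\ge5$ they fall into finitely many homeomorphism types [F1]. If in addition $\dim X<\infty$, they are eventually homeomorphic [G-P-W].

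The dimension of $X$ can be infinite. Moore [Moo] derived this from the existence of dimension raising cell-like maps [Dr], and Ferry and Okun [F-O] made the manifolds Riemannian. Dranishnikov, Ferry and Weinberger [D-F-W] found nonhomeomorphic manifolds which converge to the same infinite dimensional space. See [A-T] for recent work on the possible limits. In the infinite dimensional examples $\rho$ is dictated by the cell-like map and by the metric on $X$, and it comes with no estimate.

The contractibility functions met in geometry are often linear. This is so for manifolds with curvature and volume bounded below and diameter bounded above [Gro-P], and linearity is a basic hypothesis in [Se1] and [S-W]. Greene and Petersen [Gre-P] proved that a linear, or merely Hölder, contractibility function excludes both phenomena above, provided that the volumes are bounded (see the introduction of [D-F-W]). This leaves the following problem.

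*Let closed Riemannian $n$-manifolds with a common linear contractibility function converge to $X$. Must $X$ be finite dimensional? Must the manifolds be eventually homeomorphic?*

We know of no earlier answer, even for Hölder functions. The word Riemannian is essential. Any contractibility function becomes linear when the metric is composed with a suitable concave function, but this operation does not preserve length metrics.

In §5 we answer both questions in the negative. In fact linearity places no restriction on the topology at all: *every convergent sequence of closed smooth $n$-manifolds, $n\ge 3$, with a common contractibility function admits Riemannian metrics which have the contractibility function $C_nr$ and converge to a homeomorphic space.* The constant depends on $n$ only, and the conformal classes can be prescribed. We construct sequences of metrics, not the continuous deformations considered in [D-F-W].

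The proof has two parts. After the preparations of §2, we construct in §3 a geodesic metric on the limit in which small balls contract with linear control. It is built one scale at a time. In §4 we approximate this metric, up to an error comparable to a given $s$, by a Riemannian metric which is linearly contractible at all scales below $s$. The conformal factor is essentially the distance to a forest in a fine triangulation.

Both parts use an idea of Ferry and Okun [F-O]: one approximates a length metric by making travel cheap along a graph and expensive elsewhere. A conformal version of this idea appears in [C-G]. Semmes [Se2] obtained linearly locally contractible metrics on certain decomposition spaces from their self-similarity, which is not available here.

In §6 we show that linearity does restrict the metric of the limit. The $\epsilon$-dimension of an infinite dimensional limit grows at least polynomially in $1/\epsilon$.

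## §2 Approximate resolutions

Throughout the paper $n\ge3$, manifolds are closed, connected and smooth, and polyhedra are compact. Balls $B(x,r)$ are open. A *segment* is an isometric copy of an interval, and a metric is *geodesic* if any two points are joined by a segment. A compact metric space with approximate midpoints is geodesic. A *graph* is a space homeomorphic to a polyhedron of dimension $\le 1$, and a *tree* is a contractible graph.

A locally $n$-connected ($LC^n$) compactum $X$ has the following standard properties [H].

**(E)** For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $P$ be a finite complex of dimension $\le n+1$, let $Q$ be a subcomplex containing all vertices, and let $\beta:Q\to X$ satisfy $\operatorname{diam}\beta(Q\cap\Delta)<\delta$ for all simplices $\Delta$. Then $\beta$ extends over $P$ so that the images of all simplices have diameter $<\epsilon$.

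**(H)** For every $\epsilon>0$ there is $\delta>0$ such that any two $\delta$-close maps of a polyhedron of dimension $\le n$ to $X$ are joined by a homotopy with tracks of diameter $<\epsilon$.

By induction on skeleta, (E) holds in a space with contractibility function $\rho$, with $\delta$ depending only on $\epsilon$, $n$ and $\rho$.

DEFINITION. A map $f:M\to X$ of an $n$-manifold to a compact metric space is an *$\epsilon$-resolution* if it has the following lifting property. For every polyhedral pair $(P,Q)$ with $\dim P\le n+1$ and all maps $\alpha:P\to X$, $\beta:Q\to M$ with $f\beta=\alpha|_Q$, there is an extension $\bar\beta:P\to M$ of $\beta$ with $d(f\bar\beta,\alpha)<\epsilon$. We call $\bar\beta$ a *lift* of $\alpha$.

A cell-like map of an $n$-manifold onto a compactum is an $\epsilon$-resolution for every $\epsilon$, and its image is $LC^n$ [L]. The next lemma is well known in substance.

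**Lemma 2.1.** *Let $n$-manifolds $M_i$, with metrics having a common contractibility function, converge to $X$. Then $X$ is an $LC^n$ continuum, and for large $i$ there are $\epsilon_i$-resolutions $f_i:M_i\to X$ with $\epsilon_i\to0$.*

*Proof.* The limit is connected, and it is $LC^n$ by [P] (see also [F2]). We place $X$ and all $M_i$ in one metric space so that the convergence becomes Hausdorff convergence. Triangulate $M_i$ finely, send the vertices to nearby points of $X$, and extend by (E). For large $i$ this gives maps $f_i$ and positive numbers $h_i\to0$ which bound both $d(x,f_i(x))$ and the Hausdorff distance from $M_i$ to $X$.

Given $\alpha$ and $\beta$, we subdivide $P$ until $\alpha$ oscillates by less than $h_i$ on every simplex. We extend $\beta$ to the vertices outside $Q$ so that it stays within $h_i$ of $\alpha$. Now (E), which holds uniformly in $M_i$, gives an extension $\bar\beta$. Its distance from $\alpha$ is bounded by a number which tends to zero and does not depend on $\alpha$ and $\beta$. The same is then true of $f_i\bar\beta$. ∎

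We will need room to move arcs in $X$. It is provided by the following property.

**(N)** For every graph $A\subset X$ and every nonempty connected open set $U\subset X$, the set $U\setminus A$ is nonempty and connected.

**Lemma 2.2.** *An $LC^n$ compactum $X$ which admits $\epsilon$-resolutions for all $\epsilon>0$ has property (N).*

*Proof.* Let $\alpha$ be a path in $U$. Take $c>0$ so that the $2c$-neighborhood of $\alpha$ lies in $U$. If the ends of $\alpha$ are not in $A$, we also require them to be $2c$-far from $A$. Let $f:M\to X$ be an $\epsilon$-resolution, where $\epsilon<c/2$ is small. Put $F=f^{-1}(A)$ and $F_0=f^{-1}(A\setminus U)$. Let $F'$ and $F_0'$ be the preimages of the closed $c$-neighborhoods of $A$ and of $A\setminus U$.

Let $l:A\to M$ be a lift of the inclusion, and let $p$ be a retraction of a neighborhood of $A$ onto $A$. Choose a polyhedron $P\supset F$ in $M$ on which $pf$ is defined and $\epsilon$-close to $f$. The maps $f$ and $flpf$ are $2\epsilon$-close on $P$. For small $\epsilon$, (H) joins them by a homotopy with tracks of diameter $<c/2$. We lift it to a homotopy from the inclusion of $P$ to $lpf$.

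Thus the inclusion $(F,F_0)\to(F',F_0')$ is homotopic, as a map of pairs, to a map which factors through $(A,A\setminus U)$. Since $\dim A\le1$, it induces zero on Čech cohomology in degrees $n-1$ and $n$. We use $\mathbb Z_2$ coefficients. By duality [Sp, Theorem 6.2.17] and excision, the homomorphism
$$H_j(M\setminus F_0',M\setminus F')\to H_j(M\setminus F_0,M\setminus F)\cong H_j\big(f^{-1}(U),f^{-1}(U\setminus A)\big)$$
is zero for $j=0,1$.

A lift $\beta$ of $\alpha$ lies in $f^{-1}(U)\setminus F_0'$. The case $j=0$, applied to the point $\beta(0)$, shows that $U\setminus A\neq\emptyset$. If the ends of $\alpha$ are not in $A$, then the ends of $\beta$ are not in $F'$, and the case $j=1$ shows that they are joined by a path in $f^{-1}(U\setminus A)$. For small $\epsilon$ their images are joined to the ends of $\alpha$ in $U\setminus A$, since $X$ is locally path connected. ∎

**Lemma 2.3.** *Let $(X,d)$ be a compact geodesic space and let $s,\delta>0$. There is a finite connected simplicial graph $\Gamma$, with all edges of length $s$, whose vertex set $V$ is a $\delta$-dense subset of $X$ and*
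$$d(v,w)\le d_\Gamma(v,w)\le d(v,w)+2s\qquad(v,w\in V).$$
*The inclusion of $V$ extends to a 1-Lipschitz map $q:\Gamma\to X$ which takes every edge with constant speed onto a segment.*

*Proof.* We may assume that $4\delta<s$ and $4\delta\operatorname{diam}X\le s^2$. Take a finite $\delta$-dense set $V$, and join two of its points by an edge if their distance is at most $s$. This gives $q$ and the first inequality. Divide a segment from $v$ to $w$ into $k=\lceil d(v,w)/(s-2\delta)\rceil$ equal parts, and move the division points to $V$. We obtain $d_\Gamma(v,w)\le ks\le d(v,w)+2s$. ∎

## §3 Geodesic metrics on the limit

In this section $X$ is an $LC^n$ continuum with property (N). All metrics on $X$ induce its topology.

DEFINITION. A subset $Y\subset Z$ is *$n$-trivial in $Z$* if every map of a polyhedron of dimension $\le n$ to $Y$ is homotopic in $Z$ to a constant map.

**Lemma 3.1.** *Let $d$ be a geodesic metric on $X$, let $\Gamma$ and $q$ be as in Lemma 2.3, and let $\theta>0$. There are a graph $G\subset X$, which contains $V$ and is a finite union of segments, and a Lipschitz surjection $\pi:G\to\Gamma$ such that*

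1. *$d(z,q\pi(z))<\theta$ for all $z\in G$;*
2. *the preimage of every tree in $\Gamma$ is a tree.*

*Proof.* Put $t=\theta/7$. Choose disjoint nondegenerate segments $I_v\subset B(v,t)$ starting at the points $v\in V$, and set $\pi(I_v)=v$. For the edges $vw$ of $\Gamma$, one after another, we add an arc from $I_v$ to $I_w$ which meets the part $G'$ already constructed only at its ends.

Identify the edge with $[0,s]$. Take $0=t_1<\dots<t_m=s$ so that consecutive balls $B_j=B(q(t_j),t)$ intersect. By (N), $G'$ is nowhere dense and the sets $B_j\setminus G'$ are connected. Being open in a geodesic space, they are connected by broken geodesics.

Take a point of $I_v$ which lies on no earlier arc, and a sufficiently short segment which leads to it from a point outside $G'$. Stopping at the first point of $I_v$, we get a segment in $B_1$ which meets $G'$ only at one end. We do the same at $w$. This yields a broken geodesic from $I_v$ to $I_w$ which meets $G'$ only at its ends, and whose successive segments lie in balls $B_j$ with nondecreasing $j$.

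This path contains an arc with the same properties. Indeed, by induction the path without its first segment may be replaced by an arc, and we follow the first segment until it meets that arc.

Let $z_0,\dots,z_N$ be the break points of the arc. There are numbers $0=\tau_0\le\tau_1\le\dots\le\tau_N=s$, chosen among the $t_j$, with $d(z_k,q(\tau_k))<t$. We let $\pi$ map $[z_{k-1},z_k]$ onto $[\tau_{k-1},\tau_k]$, so that it is constant on the two outer thirds and affine on the middle third. The segment is shorter than $2t$, so $d(q(\tau_{k-1}),q(\tau_k))<4t$. Hence $d(z,q\pi(z))<2t+t+4t=\theta$ on it.

The map $\pi$ collapses the segments $I_v$ to the vertices and maps each arc monotonically onto its edge. This implies (2). It is locally constant at the break points and along the $I_v$, and near any other point $G$ is a single segment. So $\pi$ is locally Lipschitz, and by compactness it is Lipschitz. ∎

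The next lemma corrects the metric at one scale. The two errors in it are of different size, and the smaller one will keep the limit metric nondegenerate.

**Lemma 3.2.** *Let $d$ be a geodesic metric on $X$ and let $0<\eta\le s$. There is a geodesic metric $d'$ on $X$ such that*

1. *$d-\eta\le d'\le d+30s$;*
2. *every ball $B_{d'}(x,s)$ is $n$-trivial in $B_d(x,3s)$.*

*Proof.* Take $\delta\le s$ which corresponds to $s$ in (H). Put $\lambda=s/\delta\ge1$ and $\theta=\eta/8$. Let $\Gamma,q,G,\pi$ be given by Lemmas 2.3 and 3.1. We embed $\Gamma$ isometrically in $l_\infty$ and extend $\pi$ coordinatewise to a Lipschitz map $\Phi:X\to l_\infty$. Let $p$ be a retraction of a neighborhood of $G$ onto $G$.

Choose $\epsilon>0$ with $3\epsilon\operatorname{Lip}(\Phi)\le s$, so small that for $d(y,G)\le2\epsilon$ the point $p(y)$ is defined and
$$d(y,p(y))<\min\{\delta,\theta\},\qquad\|\Phi(y)-\Phi(p(y))\|<\theta .$$
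Choose $\kappa\in(0,1]$ with $\kappa\cdot\operatorname{length}(G)\le s$, and put $u(y)=\min\{d(y,G)/\epsilon,\,3\}$. Since $q$ is 1-Lipschitz, Lemma 3.1(1) gives
$$d(y,z)\le\|\Phi(y)-\Phi(z)\|+\eta\qquad\text{whenever }u(y),u(z)\le2.\tag{$*$}$$

For a Lipschitz path $\gamma$ we define
$$L(\gamma)=\int\Big[\big(\kappa+\lambda\min\{u(\gamma),1\}\big)|\gamma'|+\min\{3-u(\gamma),1\}\,|(\Phi\gamma)'|+2s\,|(u\gamma)'|\Big]dt,$$
where the bars denote metric speeds. Let $d'(x,y)$ be the infimum of $L$ over the paths from $x$ to $y$. Then $\kappa d\le d'\le\mathrm{const}\cdot d$, and $d'$ has approximate midpoints. So it is a geodesic metric on $X$.

*The upper bound.* Let $\bar x$ be a point of $G$ nearest to $x$. The segment from $x$ to $\bar x$ has length $\le\delta$, and $u$ is monotone on it. The three terms of $L$ contribute at most $2s$, $s$ and $6s$. Hence $d'(x,\bar x)\le9s$.

Let $v$ be a vertex nearest to $\pi(\bar x)$. Then $d(x,v)\le\delta+\theta+s/2\le2s$. Define $\bar y$ and $w$ in the same way for $y$. By Lemma 2.3,
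$$d_\Gamma(\pi(\bar x),\pi(\bar y))\le d(v,w)+3s\le d(x,y)+7s .$$
By Lemma 3.1(2) there is an arc in $G$ from $\bar x$ to $\bar y$ which $\pi$ maps monotonically onto a shortest path. Its $L$-length is at most $s+d_\Gamma(\pi(\bar x),\pi(\bar y))$. Altogether $d'(x,y)\le d(x,y)+26s$.

*The lower bound.* We cut a path $\gamma$ from $x$ to $y$ each time that $u$ first differs by $1/2$ from its value at the previous cut. There are finitely many pieces, and on each of them either $u\ge1$ throughout or $u\le2$ throughout. In the first case the first term of $L$ is at least the $d$-distance between the ends of the piece. In the second case, by $(*)$, the second term is at least this distance minus $\eta$. On every piece except the last, the third term is at least $s\ge\eta$. Hence $L(\gamma)\ge d(x,y)-\eta$.

*The balls.* Along a path from $x$ with $L<s$, the function $u$ changes by less than $1/2$. If $u(x)\ge3/2$, such a path has $d$-length less than $s/\lambda=\delta$. Then $B_{d'}(x,s)\subset B_d(x,\delta)$, and this ball is $n$-trivial in $B_d(x,s)$ by the choice of $\delta$.

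If $u(x)<3/2$, then $u<2$ along such a path. So every $y\in B_{d'}(x,s)$ satisfies $u(y)<2$ and $\|\Phi(y)-\Phi(x)\|<s$. Therefore $p$ maps this ball into
$$S=\{z\in G\mid d_\Gamma(\pi(z),\pi p(x))\le 5s/4\}.$$
All cycles of $\Gamma$ have length $\ge3s$, so a closed ball of radius $5s/4$ in $\Gamma$ is a tree. Hence $S$ is a tree. Its points are within $5s/4+3\theta<2s$ of $x$ in the metric $d$.

Let $\alpha$ be a map of a polyhedron of dimension $\le n$ to $B_{d'}(x,s)$. By (H) it is homotopic to $p\alpha$ with tracks of diameter $<s$, and $p\alpha$ contracts in $S$. Both homotopies stay in $B_d(x,3s)$. ∎

**Theorem 3.3.** *An $LC^n$ continuum with property (N) admits a geodesic metric in which every ball $B(x,r)$, $r\le1/4$, is $n$-trivial in $B(x,252r)$.*

*Proof.* By the theorem of Bing and Moise [Bi], [Moi], every locally connected continuum admits a geodesic metric. Let $d_0$ be such a metric on $X$. We obtain $d_j$ from $d_{j-1}$ by Lemma 3.2 with
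$$s_j=2^{-j},\qquad\eta_j=2^{-j}\min\{1,s_1,m_1,\dots,s_{j-1},m_{j-1}\},$$
where $m_i=\inf\{d_i(x,y)\mid d_0(x,y)\ge1/i\}>0$. (We put $m_i=1$ if there are no such pairs.) The metrics $d_j$ converge uniformly to a continuous pseudometric $d$, and
$$d_j-\tfrac12\min\{s_j,m_j\}\le d\le d_{j-1}+60s_j .$$
If $d_0(x,y)\ge1/j$, then $d(x,y)\ge m_j/2$. So $d$ is a metric, and by compactness it induces the topology of $X$. It has approximate midpoints, hence it is geodesic.

Given $r\le1/4$, take $j\ge1$ with $s_j/4<r\le s_j/2$. Then $B_d(x,r)\subset B_{d_j}(x,s_j)$, and the latter ball is $n$-trivial in
$$B_{d_{j-1}}(x,3s_j)\subset B_d(x,63s_j)\subset B_d(x,252r).\qquad ∎$$

REMARK. If $X$ is an ANR, then (H) holds for maps of arbitrary spaces, and the same proof makes $B(x,r)$ contractible in $B(x,252r)$.

## §4 Conformal collapse of a forest

We say that a Riemannian metric has *bounded geometry* if its sectional curvatures lie in $[-1,1]$ and its injectivity radius is at least 1. We use the following form of the triangulation theorem [B-D-G, Theorem 3]. An $n$-manifold $(M,g)$ of bounded geometry is bi-Lipschitz homeomorphic, with a constant depending only on $n$, to a simplicial complex with the length metric in which all simplices are regular with unit edges.

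Let $W\subset M$ be the 1-skeleton of such a triangulation, and write $|xy|$ for the $g$-distance. There is $K=K(n)\ge1$ such that:

(a) simplices have diameter $\le K$, and edges have length between $1/K$ and $K$;

(b) disjoint simplices are at distance $\ge1/K$;

(c) any $x,y\in W$ are joined in $W$ by a path of length $\le K|xy|$.

Indeed, sums of barycentric coordinates are Lipschitz with a constant depending only on $n$. This gives (b), and (c) for nearby points. For distant points one follows a shortest path by a chain of intersecting simplices.

We fix $a=1/(20K)$. A set $T\subset W$ is an *admissible forest* if it contains all vertices, its components are trees, and from each edge it omits either nothing or one open subarc of length $\ge a$. For such $T$ and $\omega\in(0,1]$ we put
$$\psi(x)=\operatorname{dist}_g(x,T),\qquad\varphi=\omega+\psi,$$
and we denote by $D$ the length metric of $\varphi^2g$. Note that $\psi\le K$ and that $\varphi$ is 1-Lipschitz.

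**Lemma 4.1.** *There is $r_0=r_0(n)>0$ such that every ball $B_D(x,r)$, $r\le r_0$, is contractible in $B_D(x,400K^2r)$.*

*Proof.* If $y,z\in T$ and $|yz|<a/K$, then a shortest path from $y$ to $z$ in $W$ has length $\le K|yz|<a$. It cannot cross an omitted arc, so it lies in $T$. Put $c=a/(4K)$. The open $c$-neighborhoods of different components of $T$ are disjoint.

Let $T'$ be a component and let $N$ be its $c$-neighborhood. We give both their intrinsic metrics. Suppose that $y,z\in T'$ are joined in $N$ by a path of length $l$. We claim that they are joined in $T'$ by a path of length $\le6Kl$. For $l<4c$ this was just shown. Otherwise we cut the path into at most $2l/c$ pieces of length $\le c$ and move the cut points to nearest points of $T'$. Consecutive points are then less than $3c$ apart, and the claim follows.

A compact metric tree is an injective metric space [K]. So the identity of $T'$ extends to a $6K$-Lipschitz retraction $p:N\to T'$. Comparing $y\in N$ with a nearest point of $T'$, we get $|y\,p(y)|\le7K\psi(y)<1$.

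Let $r\le r_0=c^2/6$. Suppose first that $\varphi(x)^2\ge4r$, and put $t=2r/\varphi(x)$. Then $t\le\varphi(x)/2$, so $\varphi(x)/2\le\varphi\le3\varphi(x)/2$ on $B_g(x,t)$. Hence
$$B_D(x,r)\subset B_g(x,t)\subset B_D(x,3r).$$
The middle ball is contractible, since $t\le\sqrt r<1$.

Now suppose that $\varphi(x)^2<4r$. Along any path the change of $\varphi^2/2$ is at most the $D$-length. So $\varphi<\sqrt{6r}\le c$ on every path from $x$ of $D$-length $<r$, and all these paths lie in one neighborhood $N$.

We deform each $y\in B_D(x,r)$ to $p(y)$ along the unique shortest $g$-geodesic. This geodesic has $g$-length $\le7K\sqrt{6r}$, and $\varphi\le8K\sqrt{6r}$ on it. So its $D$-length is at most $336K^2r$.

A path of $D$-length $<r$ has $g$-length $<r/\omega$. Hence $p$ maps $B_D(x,r)$ into the closed intrinsic ball of radius $6Kr/\omega$ about $p(x)$ in $T'$. This ball is a tree. Since $\varphi=\omega$ on $T'$, it lies within $D$-distance $6Kr$ of $p(x)$. We finish the contraction in this tree. ∎

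In the next two lemmas $(X,d)$ is a compact geodesic space, $f:M\to X$ is an $s$-resolution, and $g_0$ is a Riemannian metric on $M$. The graph $\Gamma$ is given by Lemma 2.3 with $\delta=s$.

**Lemma 4.2.** *For all large $\lambda$ the manifold $(M,g=\lambda^2g_0)$ contains an admissible forest with components $T_v$, $v\in V$, such that*

1. *$f(T_v)\subset B(v,3s)$;*
2. *$\operatorname{dist}_g(T_v,T_w)=a$ if $vw$ is an edge of $\Gamma$, and $\operatorname{dist}_g(T_v,T_w)\ge20a$ for all other pairs $v\ne w$.*

*Proof.* Choose $\mu>0$ so that points at $g_0$-distance $\le2K^3\mu$ have images less than $s$ apart. Let $\tilde q:\Gamma\to M$ be a lift of $q$, and let $Y$ be a finite $\mu/2$-dense subset of $(M,g_0)$. For $y\in Y$ take $v\in V$ with $d(f(y),v)\le s$. We lift the broken geodesic from $f\tilde q(v)$ through $v$ to $f(y)$ to a path from $\tilde q(v)$ to $y$, and we regard this path as a pendant edge at $v$. All edges at $v$, old and new, lie in the open set $f^{-1}B(v,2s)$.

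Since $n\ge3$, a small perturbation makes the enlarged graph embedded in $M$. We keep the last property, and we keep the ends of the pendant edges $\mu$-dense. Let $S_v$ consist of $v$, its pendant edges, and the nearest thirds of the edges of $\Gamma$ at $v$. Let $E_e$ be the middle third of the edge $e$ of $\Gamma$.

For large $\lambda$ the metric $g$ has bounded geometry, and we triangulate $M$ as above. For a continuum $S\subset M$ let $S^\sharp$ be the 1-skeleton of the union of all simplices which meet $S$. It is a connected subgraph of $W$, and it lies in an arbitrarily small neighborhood of $S$ when $\lambda$ is large. Thus the $S_v^\sharp$ are pairwise disjoint, the $E_e^\sharp$ are pairwise disjoint, and $E_e^\sharp$ meets $S_v^\sharp$ exactly when $v\in e$. Moreover, $S_v^\sharp$ and the $E_e^\sharp$ with $v\in e$ lie in $f^{-1}B(v,2s)$.

Orient each edge $e=vw$ and take in $E_e^\sharp$ a shortest edge path from $S_v^\sharp$ to $S_w^\sharp$. Call its last edge $b_e$, and add the rest of the path to $S_v^\sharp$. Take a spanning tree in each of the resulting disjoint connected graphs. Then join every remaining vertex of $W$ to a neighbor which is one edge closer to the union of these trees. We obtain disjoint trees $T_v^0$ which cover all vertices.

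By (a) and (c), every vertex is at most $K^2(\lambda\mu+K)$ edges away from the spanning trees. So in the last step it was connected to them by a path of $g$-length at most $K^3(\lambda\mu+K)\le2K^3\lambda\mu$. Hence $f(T_v^0)\subset B(v,3s)$.

Finally, for $e=vw$ we add to $T_v^0$ the initial part of $b_e$, up to the first point at distance $a$ from $T_w^0$. The resulting trees $T_v$ form an admissible forest which satisfies (1). The edges $b_e$ are pairwise disjoint, and $b_e$ meets no tree $T_u^0$ other than $T_v^0$ and $T_w^0$. So (2) follows from (b). ∎

**Lemma 4.3.** *There are $A\ge1$ and $r_1>0$, depending only on $n$, and a Riemannian metric $h$ conformal to $g_0$ such that*

1. *$|d_h(x,y)-d(f(x),f(y))|\le As$ for all $x,y\in M$;*
2. *every ball $B_h(x,r)$, $r\le r_1s$, is contractible in $B_h(x,800K^2r)$.*

*Proof.* We take the forest of Lemma 4.2, with $\lambda$ so large that $|xy|\le4K$ implies $d(f(x),f(y))<s$. Put $\sigma=a^2/4$. Let $z\in T_v$, $z'\in T_w$ and $d_\Gamma(v,w)=ks$. We claim that for small $\omega$
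$$k\sigma\le D(z,z')\le(k+1)\sigma.\tag{$**$}$$

A shortest $g$-geodesic between the trees of two adjacent vertices has $D$-length at most $\int_0^a(\omega+\min\{t,a-t\})\,dt=\omega a+\sigma$. The whole forest has $D$-length $\omega\cdot\operatorname{length}_g(T)$. Since $k\le|V|$, this gives the upper bound for small $\omega$.

For the lower bound let $\gamma$ be a path from $z$ to $z'$, parametrized by $g$-length. For $0\le j<k$ let $T^{\le j}$ be the union of the trees $T_u$ with $d_\Gamma(v,u)\le js$, and let $T^{>j}$ be the union of the others. Choose $t_j$ so that $\gamma(t_j)$ is equidistant from these two sets. Then $\psi(\gamma(t_j))\ge a/2$. Since $\psi$ vanishes at the ends of $\gamma$, the function
$$\chi_j(t)=\max\{a/2-|t-t_j|,\,0\}$$
is supported in the domain of $\gamma$. Its integral is $\sigma$. So it suffices to show that $\sum_j\chi_j(t)\le\psi(\gamma(t))$.

If at most one term is nonzero, this holds because $\psi$ is 1-Lipschitz. Otherwise let $i<j$ be the extreme indices of the nonzero terms, and put $x=\gamma(t)$. Both $T^{\le i}$ and $T^{>j}$ are within $\psi(x)+a$ of $x$. So there are vertices $u,u'$ with
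$$d_\Gamma(u,u')\ge(j+1-i)s\ge2s,\qquad\operatorname{dist}_g(T_u,T_{u'})\le2\psi(x)+2a\le4K .$$
These vertices are not adjacent, so $\psi(x)\ge9a$ by Lemma 4.2(2). By Lemma 4.2(1) we have $d(u,u')<7s$, so $j+1-i\le9$ by Lemma 2.3. Thus the sum is at most $9a/2<\psi(x)$, and $(**)$ is proved.

Every $x\in M$ is within $g$-distance $K$ of some tree $T_v$. Then $D(x,T_v)\le2K^2$ and $d(f(x),v)<4s$. Together with $(**)$ and Lemma 2.3 this gives
$$\big|(s/\sigma)D(x,y)-d(f(x),f(y))\big|\le(11+4K^2/\sigma)s .$$

Take a smooth function $\tilde\varphi$ with $\varphi\le\tilde\varphi\le(1+\tau)\varphi$, where $0<\tau\le1$, and put $h=(s\tilde\varphi/\sigma)^2g$. For small $\tau$ we obtain (1) with $A=12+4K^2/\sigma$. Lemma 4.1 gives (2) with $r_1=r_0/\sigma$. ∎

## §5 Linearization of a contractibility function

**Theorem 5.1.** *For every $n\ge3$ there is a constant $C_n$ with the following property. Let $X$ be an $LC^n$ continuum and let $M_i$ be $n$-manifolds. Suppose that for large $i$ there are $\epsilon_i$-resolutions $f_i:M_i\to X$ with $\epsilon_i\to0$. Then there are a geodesic metric $d$ inducing the topology of $X$, and Riemannian metrics $h_i$ on $M_i$ in any prescribed conformal classes, such that*

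1. *$(M_i,h_i)$ converge to $(X,d)$ in the Gromov–Hausdorff sense;*
2. *every ball of radius $r<1$ in $(M_i,h_i)$ is contractible in the concentric ball of radius $C_nr$.*

*Proof.* By Lemma 2.2 we may give $X$ the metric $d$ of Theorem 3.3. With respect to $d$ the maps $f_i$ are $s_i$-resolutions with $s_i\to0$. For large $i$ we have $2As_i\le1/8$, and we take $h_i$ from Lemma 4.3. The map $f_i$ distorts distances by at most $As_i$ and has $s_i$-dense image. This proves (1).

We fix such an $i$ and drop it from the notation. Balls of radius $r\le r_1s$ are covered by Lemma 4.3(2). Let $r_1s<r<1/8$. The closure of $B_h(x,r)$ lies in the open set $f^{-1}B(f(x),r+2As)$, and hence in a polyhedron $P$ contained in this set.

Since $r+2As\le1/4$, the map $f|_P$ extends to a map of the cone over $P$ into $B(f(x),252(r+2As))$. We lift this map so that the lift is the inclusion on $P$. By Lemma 4.3(1), the lift contracts $P$ in the $h$-ball about $x$ of radius
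$$252(r+2As)+s+As\le(252+506A/r_1)\,r .$$

We put $C_n=\max\{800K^2,\,252+506A/r_1\}$ and multiply all distances by 8. On the finitely many remaining manifolds we take metrics in the given conformal classes with injectivity radius $\ge1$. ∎

In view of Lemma 2.1 we obtain the result stated in the Introduction.

**Corollary 5.2.** *Let $n$-manifolds $M_i$, $n\ge3$, with metrics having a common contractibility function, converge to $X$. Then the $M_i$ admit Riemannian metrics with the contractibility function $C_nr$, $r<1$, which converge to a space homeomorphic to $X$.*

**Corollary 5.3.** *Every manifold $M$ of dimension $n\ge5$ carries a sequence of Riemannian metrics, with the contractibility function $C_nr$, $r<1$, which converges to a space of infinite covering dimension.*

*Proof.* By the theorem of Dydak and Walsh [D-W], there is a cell-like map of a 2-dimensional compactum $Z$ onto an infinite dimensional compactum. We embed $Z$ in $M$ and collapse the fibers of this map. This gives a cell-like map $f$ of $M$ onto an infinite dimensional compactum. We apply Theorem 5.1 with $f_i=f$. ∎

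**Corollary 5.4.** *There are nonhomeomorphic 7-manifolds $M$ and $N$ and sequences of Riemannian metrics on them, all with the contractibility function $C_7r$, $r<1$, which converge to the same compact metric space.*

*Proof.* It is proved in [D-F-W, §2] that there are nonhomeomorphic $S^3$-bundles $M$ and $N$ over $S^4$ with the following property. They carry families of metrics $M_t$ and $N_t$ which have a common contractibility function and lie in a precompact set, and the Gromov–Hausdorff distance between $M_t$ and $N_t$ tends to zero. From these families we choose a convergent sequence whose terms are alternately $M$ and $N$, and we apply Corollary 5.2. ∎

REMARK. The last argument applies to every pair of smooth manifolds which are deformation equivalent in the sense of [D-F-W]. So one linear function serves all such pairs of a given dimension, and only the precompact set depends on the pair. By [Gre-P] the volumes in Corollaries 5.3 and 5.4 are necessarily unbounded.

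## §6 Dimension growth of the limit

For a compact metric space $X$, let $\dim_\epsilon X$ be the least $k$ such that $X$ has a finite open cover of multiplicity $\le k+1$ by sets of diameter $<\epsilon$. If one maps the nerve of such a cover to a nearby manifold skeleton by skeleton, a linear contractibility function gives a loss exponential in $k$. We reduce the loss to a power of $k$ by gluing partial maps in pairs.

**Lemma 6.1.** *Let an $n$-manifold $M$ have the contractibility function $Cr$, $r<R$. Put $\Lambda=(10C)^{2n+1}$ and let $t\le R/\Lambda$. Then the two projections of $O_t=\{(x,y)\in M\times M\mid d(x,y)<t\}$ to $M$ are joined by a homotopy with tracks of diameter $\le\Lambda t$.*

*Proof.* We triangulate the open set $O_t$ so that both projections of every simplex have diameter $<t$. By induction on $j=\dim\Delta\le2n$ we define the homotopy on $\Delta\times[0,1]$, with image of diameter at most $e_j=2Ct(10C)^j$. For a vertex we use a path in a ball of radius $Ct$. For $j\ge1$ the image of the boundary of $\Delta\times[0,1]$ has diameter at most $2e_{j-1}+3t<5e_{j-1}<R$. So the map extends within a ball of radius $5Ce_{j-1}$. ∎

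**Theorem 6.2.** *For every $n$ and $C$ there is $\alpha>0$ with the following property. Let $X$ be a limit of $n$-manifolds with the contractibility function $Cr$, $r<R$. Then either $\dim X\le n$, or there is $c>0$ such that $\dim_\epsilon X+1\ge c\,\epsilon^{-\alpha}$ for all $\epsilon>0$.*

*Proof.* Let $k=\dim_\epsilon X$. We place $X$ and one of the manifolds $M$ in a metric space, at Hausdorff distance $<\epsilon$. A map $\xi:U\to M$ of an open set $U\subset X$ will be called a *$t$-map* if $d(x,\xi(x))<t$ for all $x\in U$.

Take a cover which realizes $k$, and pull back the open stars of the barycentric subdivision of its nerve. This presents $X$ as a union of $k+1$ open sets, each of which is a disjoint union of open sets of diameter $<\epsilon$. Each of these $k+1$ sets has a locally constant $2\epsilon$-map.

Suppose that $U$ and $U'$ have $t$-maps $\xi$ and $\xi'$, where $2t\le R/\Lambda$. Let $H$ be the homotopy of Lemma 6.1 on $O_{2t}$. Take a continuous function $\tau:U\cup U'\to[0,1]$ which is 0 near $U\setminus U'$ and 1 near $U'\setminus U$. We use $H(\xi(x),\xi'(x),\tau(x))$ on $U\cap U'$, and $\xi$ or $\xi'$ elsewhere. This is a $(1+2\Lambda)t$-map of $U\cup U'$.

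Define $\alpha$ by $2^{1/\alpha}=1+2\Lambda$. After $\lceil\log_2(k+1)\rceil$ rounds of gluing in pairs we obtain a $t$-map $X\to M$ with
$$t=2\epsilon(2k+2)^{1/\alpha},$$
provided that this number is at most $R/(2\Lambda)$. The fibers of this map have diameter $\le2t$.

If $\dim X>n$, then by Alexandroff's theorem there is $t_0>0$ such that no map of $X$ to an $n$-dimensional polyhedron has all fibers of diameter $\le2t_0$. Therefore $2\epsilon(2k+2)^{1/\alpha}\ge\min\{t_0,R/(2\Lambda)\}$, which is the required inequality. ∎

The constant $C_n$ given by our construction is large, and the construction does not connect the metrics $h_i$ with each other.

**Problem 6.3.** *Does Corollary 5.4 hold for the contractibility function $(1+\epsilon)r$? Can the sequences in it be replaced by continuous paths of metrics?*
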